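\documentclass{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\refpart}[1]{({\it #1\/})}

\begin{document}

\title[Schwarz's list with many singular points]{Schwarz's list for Fuchsian equations\\ with many singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwarz listed the exponent differences of the hypergeometric equations whose solutions are all algebraic. This article determines, up to finitely many exceptions for each $n$, the non-integer exponent differences of second order Fuchsian equations with $n$ singular points and icosahedral ($n\ge7$), tetrahedral ($n\ge10$) or octahedral ($n\ge13$) monodromy. Once the average of the exponent differences reaches an absolute constant, only their denominators matter. In particular, for $n\ge7$ all but finitely many $n$-tuples with denominators $2,3,5$ belong to icosahedral equations. The number $7$ is sharp. A parametric pull-back of degree $6$ gives infinitely many sextuples that pass the monodromy test, yet belong to no icosahedral equation. Both results translate into statements on existence of Belyi coverings.
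\end{abstract}

\maketitle

\section{Context and overview}

A second order Fuchsian equation on $\PP^1$ with $n$ singular points has the normal form
\begin{equation}\label{eq:fuchs}
y''+V(x)\,y=0,\qquad
V(x)=\sum_{i=1}^n\left(\frac{1-\alpha_i^2}{4(x-p_i)^2}+\frac{q_i}{x-p_i}\right)=O(x^{-4}).
\end{equation}
The $\alpha_i$ are the \emph{exponent differences}; we take them positive. A ratio $F$ of two independent solutions is a \emph{Schwarz map}, and its monodromy is the projective monodromy of the equation. All solutions are algebraic exactly when this group is finite. It is then cyclic, dihedral, or one of the \emph{polyhedral} groups $A_4$ (tetrahedral), $S_4$ (octahedral), $A_5$ (icosahedral). For $n=3$, Schwarz \cite{Schwarz} listed the exponent differences for which this happens.

The aim of this paper is the polyhedral part of Schwarz's problem for larger $n$: for which $\alpha_1,\dots,\alpha_n$ can the $p_i,q_i$ be chosen so that \eqref{eq:fuchs} has a given polyhedral monodromy group?

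By Klein's theorem \cite{Klein}, these equations are pull-backs of three standard hypergeometric equations. Hence a single equation can be tested in finitely many steps \cite{BD}. Lists are known for the Lam\'e equation \cite{BW,CWW}, and Chou, Wang and Wu \cite{CWW} describe the case of four or more singular points as largely open. In the language of spherical cone metrics, the possible angles were found by Mondello and Panov \cite{MP} for non-coaxial unitary monodromy, by Eremenko \cite{Er} for coaxial monodromy, and by Gendron and Tahar \cite{GT} for dihedral monodromy. These results do not single out the polyhedral groups. Faraco and Gupta \cite{FG} prescribe the monodromy but not the exponents, and Le Fils \cite{LF} prescribes both when all exponent differences are integers.

On the side of coverings, our question is a case of the Hurwitz existence problem, which was recently solved in prime degree \cite{SWZ}. Near the polyhedral branching patterns there are non-existence results of Izmestiev \cite{Iz} and Pakovich \cite{Pa}. There are also existence results for special families, by Gr\"unbaum \cite{Gr} and by Adrianov and Kreines \cite{AK}.

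Our starting point is a method of Vidunas and Filipuk \cite[\S 5]{VF}. To exclude a branching pattern, they pull back a hypergeometric equation along the supposed covering. They specialize its free parameter so that the resulting equation cannot exist, typically because of its monodromy. Their lemmas handle pulled-back equations with at most three singular points. We follow the method to arbitrarily many singular points, in two directions.
\begin{itemize}
\item[\refpart{i}] With many singular points and large exponent differences, the monodromy test is sufficient as well as necessary, and it reduces to a condition on denominators. This is Theorem \ref{th:main}.
\item[\refpart{ii}] With six singular points the test is not sufficient, however large the exponent differences are. This is Theorem \ref{th:six}. Its proof specializes one parametric pull-back at two values of the parameter.
\end{itemize}
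Together they show that \emph{all but finitely many $n$-tuples of positive rationals with denominators $2,3,5$ belong to icosahedral equations if and only if $n\ge7$}.

The solution is not complete in the following respects. We do not list the finitely many exceptions, and we do not classify the equations with fewer singular points than stated. The bounds $10$ and $13$ for the two smaller groups are not claimed to be sharp. Integer exponent differences are excluded from Theorem \ref{th:main}.

The article is organized as follows. Section \ref{sec:local} relates exponent differences to monodromy and to triangulations. Section \ref{sec:main} states the main result and proves it in three steps. Section \ref{sec:belyi} translates it to Belyi coverings, and \S\ref{sec:non} contains the non-existence results.

\section{Monodromy and local exponents}\label{sec:local}

We identify the target $\PP^1$ of a Schwarz map with the sphere $S^2$ of imaginary unit quaternions, and $SU(2)$ with the group of unit quaternions. Let $G\subset SO(3)$ be a polyhedral group. By $R(\xi,\alpha)$ we denote the rotation about $\xi\in S^2$ through the angle $2\pi\alpha$. One of its two lifts to $SU(2)$ is
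\begin{equation}
\widetilde R(\xi,\alpha)=-\cos\pi\alpha-\xi\sin\pi\alpha .
\end{equation}
A \emph{framed tuple} for $\alpha_1,\dots,\alpha_n$ is a list of points $\xi_1,\dots,\xi_n\in S^2$ such that the rotations $g_i=R(\xi_i,\alpha_i)$ lie in $G$ and $g_1\cdots g_n=1$. Its \emph{sign} is the product $\widetilde R(\xi_1,\alpha_1)\cdots\widetilde R(\xi_n,\alpha_n)=\pm1$. The following standard lemma is the monodromy test. Integer $\alpha_i$ are allowed in it.

\begin{lemma}\label{lem:sign}
Suppose that the projective monodromy of \eqref{eq:fuchs} lies in $G$. Let $\xi_i$ be the limit of $F$ at $p_i$ along the $i$th path of a standard system of loops. Then the $\xi_i$ form a framed tuple of sign $+1$.
\end{lemma}

\begin{proof}
The local exponents at $p_i$ are $(1\pm\alpha_i)/2$, and there are no logarithms. After a rotation moving $\xi_i$ to $0$, the map $F$ is $(x-p_i)^{\alpha_i}$ times a holomorphic unit. The linear monodromy is then diagonal with the entries $-e^{\pi i\alpha_i}$, $-e^{-\pi i\alpha_i}$, and this matrix is $\widetilde R(\xi_i,\alpha_i)$. The solutions are single-valued near $x=\infty$, so the product of the $n$ matrices is $1$.
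\end{proof}

Conversely, start with a framed tuple and an oriented topological sphere $X$ with marked points $p_1,\dots,p_n$. The tuple defines a flat $S^2$-bundle over $X\setminus\{p_i\}$, with a flat section $\xi_i$ near each $p_i$. An \emph{arc} is a simple path that meets the marked points only at its two ends, which may coincide. Transporting the sections along an arc gives its two \emph{end values} in $S^2$. The arc is \emph{good} if they are distinct.

Our triangulations have exactly the marked points as vertices. Loops, multiple edges and self-folded triangles are allowed. A triangulation is \emph{good} if all its edges are good. In degrees, and in sums over the edges at a vertex, a loop counts twice.

The next lemma goes back to Klein's attachment of lunes to circular polygons and to Thurston's grafting. It is used in a similar form in \cite{GM,FG}.

\begin{lemma}\label{lem:lunes}
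A good triangulation determines numbers $\alpha_i^0$ with
\[
0<\alpha_i^0\le\deg p_i,\qquad \alpha_i^0\equiv\alpha_i\pmod 1,
\]
where $\alpha_i^0$ depends only on the triangles at $p_i$. For any integers $N_e\ge0$ on the edges, there is an equation \eqref{eq:fuchs} with the given monodromy and the exponent differences
\begin{equation}\label{eq:weights}
\alpha_i^0+\sum_{e\text{ at }p_i}N_e .
\end{equation}
If the framed tuple has sign $+1$, then $\sum_i(\alpha_i-\alpha_i^0)$ is even.
\end{lemma}

\begin{proof}
The three corner values of a triangle are distinct. Take the round disc whose positively oriented boundary passes through them in the given order, and in it the ideal hyperbolic triangle with these vertices. Its sides are circular arcs and its angles are $0$.

Develop the two triangles adjacent to an edge $e$. Their sides along $e$ are circular arcs with the same two ends. Turn the first arc away from its triangle, keeping its ends fixed. It reaches the second arc after an angle $2\pi\theta_e$ with $0<\theta_e\le1$. Between the two triangles insert the immersed lune swept out by a turn through $2\pi(\theta_e+N_e)$. All gluing maps are in $G$. Hence we obtain a spherical metric on $X\setminus\{p_i\}$ whose developing map $F$ has the given monodromy.

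A small circle about $\xi_i$ lifts to a closed curve around $p_i$. The total angle of this curve is $2\pi\alpha_i$ modulo $2\pi$. It tends to the sum of the lune angles at $p_i$ as the radius tends to $0$, so it equals that sum for small radii. Thus $p_i$ is a cone point whose angle is $2\pi$ times \eqref{eq:weights}, where $\alpha_i^0$ is the sum of the $\theta_e$ at $p_i$. The metric makes $X$ a Riemann sphere, and half the Schwarzian derivative of $F$ is the required $V(x)$.

For the last claim, apply Lemma \ref{lem:sign} to the equation with all $N_e=0$, and use $\widetilde R(\xi,\alpha+1)=-\widetilde R(\xi,\alpha)$.
\end{proof}

\section{Main result: Statement and construction}\label{sec:main}

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{lccl}
\hline
Group $G$ & $n_G$ & Denominators & Further condition\\
\hline
icosahedral & 7 & $2,3,5$ & none\\
tetrahedral & 10 & $2,3$ & at least two denominators equal 3\\
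octahedral & 13 & $2,3,4$ & at least two denominators are even; if none\\
& & & equals 2, an even number of them equal 4\\
\hline
\end{tabular}
\end{center}
\medskip
\caption{Exponent differences of polyhedral equations.}\label{tab:list}
\end{table}

\begin{theorem}\label{th:main}
Let $G$ be a polyhedral group, let $n\ge n_G$, and let $\alpha_1,\dots,\alpha_n$ be positive non-integers with
\begin{equation}\label{eq:big}
\alpha_1+\dots+\alpha_n\ge6000\,n .
\end{equation}
An equation \eqref{eq:fuchs} with these exponent differences and projective monodromy $G$ exists if and only if the $\alpha_i$ are rational and their reduced denominators satisfy Table\/ {\rm\ref{tab:list}}.
\end{theorem}

For each $n$, only finitely many tuples with these denominators violate \eqref{eq:big}. The constant is not optimized. The linear growth cannot be improved, since $\sum\alpha_i>n-2$ is necessary by \eqref{eq:degree} below.

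The conditions in the table are necessary for every $n$. The denominator of $\alpha_i$ is the order of $g_i$. The images of the $g_i$ generate the quotient $\ZZ/3\ZZ$ of $A_4$, or the quotient $\ZZ/2\ZZ$ of $S_4$, and they add up to $0$. This gives the last column.

For sufficiency we need a framed tuple of sign $+1$ that generates $G$, and a good triangulation for which \eqref{eq:weights} can be made equal to $\alpha_i$. {\bf Step 1} triangulates discs. {\bf Step 2} nests the discs so that the large exponent differences pay for the small ones. {\bf Step 3} chooses the rotations. The numbering of the marked points is immaterial, and we let $\alpha_n$ be the largest exponent difference.

\subsection{Step 1: Blocks and their cost}

A \emph{block} is a closed disc $\Delta\subset X$ whose boundary avoids the marked points and has monodromy $\gamma\ne1$. A \emph{noose} around $\Delta$ is a loop arc at a marked point $v\notin\Delta$ that bounds an open disc containing $\Delta$ and no further marked points. When the annulus between the noose and $\Delta$ is developed, the successive corners at $v$ have the values $\gamma^j\eta$, $j\in\ZZ$, for some $\eta\in S^2$. The noose is good exactly when $\eta$ is not on the axis of $\gamma$. In that case the orbit $\langle\gamma\rangle\eta$ has as many points as the order of $\gamma$.

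A \emph{filling} of a good noose is a good triangulation of its disc, with integers $N_e\ge0$ on the inner edges, such that \eqref{eq:weights} equals $\alpha_u$ at each inner marked point $u$. The \emph{cost} of the filling is $\sum(1+N_e)$, taken over the inner edges at $v$.

Suppose that $\Delta$ contains just two marked points, numbered $1,2$, so that $\gamma=g_1g_2$. We call the noose \emph{critical} if
\begin{equation}\label{eq:crit}
\gamma\text{ has order }3,\quad \alpha_1\equiv\alpha_2\ (\mathrm{mod}\ 1),\quad
\gamma g_1\text{ has order }2,\quad \eta\in\langle\gamma\rangle\xi_1 .
\end{equation}

\begin{lemma}\label{lem:blocks}
Consider a good noose at $v$ around $\Delta$. In\/ \refpart{b} and\/ \refpart{c}, the marked points of $\Delta$ are divided between disjoint blocks $\Delta',\Delta''\subset\Delta$, whose monodromies $\gamma',\gamma''$ have the product $\gamma$.
\begin{itemize}
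\item[\refpart{a}] If $\Delta$ contains a single marked point $u$, there is a filling of cost at most $\alpha_u+1$.
\item[\refpart{b}] Suppose that $\gamma$ has order $3$ or $5$, or that it has order $4$ and one of $\gamma',\gamma''$ has order $3$. Then there are good nooses at $v$ around $\Delta',\Delta''$ that bound a triangle together with the given noose. Their fillings of costs $\kappa',\kappa''$ give a filling of cost $\kappa'+\kappa''+4$.
\item[\refpart{c}] Suppose that $\Delta''$ contains a single marked point $w$, that $\gamma',\gamma''$ have distinct axes, and that $\gamma$ has order at least $3$. Then the noose at $w$ around $\Delta'$ inside $\Delta$ is good. If it has a filling of cost $\kappa'\le\alpha_w-4$, the given noose has a filling of cost at most $3$.
\item[\refpart{d}] Suppose that $\Delta$ contains two marked points with distinct axes, that $\gamma$ has order at least $3$, and that $\alpha_1,\alpha_2\ge3$, $|\alpha_1-\alpha_2|<5$. If the noose is not critical, it has a filling of cost at most $11$.
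\end{itemize}
\end{lemma}

\begin{proof}
\refpart{a} Join $u$ to $v$. This edge is good, because $\gamma$ fixes $\xi_u$ but not $\eta$. As $\deg u=1$, the number $\alpha_u^0$ is the fractional part of $\alpha_u$. Put $N_e=\alpha_u-\alpha_u^0$ on the edge.

\refpart{b} The two nooses are good if $\eta$ lies on neither of the axes of $\gamma',\gamma''$. Twisting along $\partial\Delta$ replaces $\eta$ by any point of $\langle\gamma\rangle\eta$. If $\gamma$ has order $3$ or $5$, this orbit contains no antipodal pair, so each axis meets it at most once. If $\gamma$ has order $4$, exactly one of the two axes is a three-fold axis. Then only one of them can meet the orbit, in at most two of its four points. In both cases a suitable point remains. The two nooses add $4$ to the cost.

\refpart{c} The noose at $w$ is good because $\gamma'$ moves $\xi_w$. The annulus between the two nooses is triangulated by two arcs from $w$ to $v$. Their end values are $(\xi_w,\gamma^j\eta)$ and $(\xi_w,\gamma^{j+1}\eta)$, where $j$ is at our disposal. The orbit of $\eta$ has at least three points, so both arcs are good for some $j$.

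The inner noose and the two arcs contribute $4$ to $\deg w$. Hence, after the inner filling, the integer still missing from \eqref{eq:weights} at $w$ is at least $\alpha_w-4-\kappa'\ge0$. Put half of it, rounded down, on the inner noose. Put the remainder $0$ or $1$ on one of the two arcs.

\refpart{d} Join the two points by the good arc with the end values $\xi_1,\xi_2$, and cut along it. This leaves an annulus. Its inner corners develop to the $\gamma$-periodic sequence
\[
\dots,\quad \gamma\xi_2=g_1\xi_2,\quad \xi_1,\quad \xi_2,\quad \gamma^{-1}\xi_1=g_2^{-1}\xi_1,\quad\dots
\]
Joining one outer corner $\gamma^j\eta$ to $\gamma\xi_2$, $\xi_1$ and $\xi_2$ triangulates the annulus. The triangulation is good if $\gamma^j\eta$ is none of these three points. The two marked points then have degrees $2$ and $3$. So the integers $\alpha_i-\alpha_i^0$ are non-negative and differ by less than $8$. Put the smaller one on the cut, and their difference on an edge from the appropriate point to $v$.

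Suppose that no $j$ works. Then $\gamma$ has order $3$ and $\langle\gamma\rangle\eta=\{\gamma\xi_2,\xi_1,\xi_2\}$, so $\xi_1=\gamma^2\xi_2$. The rotations $g_2$ and $\gamma g_1\gamma^{-1}=R(\xi_2,\alpha_1)$ both fix $\xi_2$, and both send $\gamma\xi_2\neq\pm\xi_2$ to $\xi_1$. Therefore they coincide. This gives $\alpha_1\equiv\alpha_2\pmod1$ and $\gamma=g_1\gamma g_1\gamma^{-1}$, whence $(\gamma g_1)^2=\gamma^3=1$. Also $\gamma g_1\ne1$, as the axes of $g_1,g_2$ differ. Thus the noose is critical.
\end{proof}

\subsection{Step 2: Arms}\label{sub:arms}

An \emph{arm} is a sequence of $l\ge2$ consecutive marked points, numbered here $1,\dots,l$, whose partial products $\gamma_j=g_1\cdots g_j$ satisfy the following for $2\le j\le l$:
\begin{itemize}
\item $\gamma_{j-1}$ and $g_j$ have distinct axes, and $\gamma_j$ has order at least $3$;
\item if $\gamma_j$ has order $4$, then $\gamma_{j-1}$ or $g_j$ has order $3$.
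\end{itemize}
The first $j$ points lie in a block $\Delta_j$ with monodromy $\gamma_j$, and $\Delta_2\subset\dots\subset\Delta_l$. We call $\gamma_l$ the \emph{product} of the arm. The arm is \emph{safe} in each of these cases:
\begin{itemize}
\item[(S1)] $\alpha_1\not\equiv\alpha_2\pmod1$;
\item[(S2)] $\gamma_2$ has order greater than $3$;
\item[(S3)] $l\ge3$, $\alpha_1\equiv\alpha_2\equiv\alpha_3\pmod1$ and $\alpha_1\le\alpha_2\le\alpha_3$.
\end{itemize}
Any three points can be ordered so that (S1) or (S3) holds.

\begin{lemma}\label{lem:arm}
Every good noose around a safe arm has a filling of cost at most $\kappa_l$, where $\kappa_2=41$, $\kappa_3=91$, and for $j\ge4$
\[
\kappa_j=3\ \text{ if }\alpha_j\ge\kappa_{j-1}+4,\qquad
\kappa_j=\kappa_{j-1}+\alpha_j+5<2\kappa_{j-1}+9\ \text{ otherwise.}
\]
The bound $41$ also holds for every good non-critical noose around an arm of two points.
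\end{lemma}

\begin{proof}
We use the parts of Lemma \ref{lem:blocks}, starting with $\Delta_2$. If $|\alpha_1-\alpha_2|\ge5$, parts \refpart{a} and \refpart{c} give cost $3$. Otherwise, if $\min(\alpha_1,\alpha_2)<15$, parts \refpart{a} and \refpart{b} give cost $\alpha_1+\alpha_2+6<41$. In the remaining case, part \refpart{d} gives cost $11$ unless the noose is critical. Each further point is added by \refpart{c} if possible, and by \refpart{a} and \refpart{b} otherwise. This gives the recursion and the value of $\kappa_3$.

Critical nooses do not occur under (S1) or (S2). Assume (S3), and that \refpart{d} is used. Then $\alpha_3\ge15=11+4$, so we add the third point by \refpart{c}. If its noose were critical, $g_3$ would be conjugate to $g_1$ by a power of $\gamma_2$. Then $\gamma_3=\gamma_2g_3$ would have order $2$, contrary to the definition of an arm.
\end{proof}

In Step 3 the points other than $p_n$ are divided into two or three arms. One of them is called \emph{long}. The others are \emph{short}; they have at most $5$ points each and at most $9$ points together. By Lemma \ref{lem:arm}, a short arm costs at most $391$. The first two or three points of the long arm are specified in Step 3. Its other points are \emph{free}, and we order them now.

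Call a free point $w$ \emph{large} if $\alpha_w\ge100$, and \emph{small} otherwise. A small point raises the cost by at most $105$. List the large points in any order. Before each large $w$ insert $\lfloor(\alpha_w-100)/105\rfloor$ small points, as long as any are left. The cost before $w$ is then at most $\alpha_w-9$, so $w$ resets it to $3$. The remaining $s$ small points go to the end. The long arm costs at most $91+105s$.

\begin{lemma}\label{lem:budget}
Assume \eqref{eq:big}. Suppose that a framed tuple of sign $+1$ is divided into arms in this way, and that each arm is safe or has two points. Suppose that there are good nooses at $p_n$ around the arms, not critical for the unsafe ones. For three arms, let the nooses bound a triangle; for two arms, let one loop serve as both nooses. Then there is an equation with this monodromy and the exponent differences $\alpha_1,\dots,\alpha_n$.
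\end{lemma}

\begin{proof}
The fillings give a good triangulation of $X$. The nooses and their fillings use up at most $6+2\cdot391+91+105s<900+105s$ of $\alpha_n$.

Let $\Sigma$ be the sum of the $\alpha_w$ over the free points. We have
\[
105\lfloor(\alpha_w-100)/105\rfloor\ge\alpha_w-205
\]
for a large point, and $105\le310-\alpha_w$ for a small one. Hence $105s\le\max(0,310n-\Sigma)$. At most $12$ points other than $p_n$ are not free, and $\alpha_n$ is the largest exponent difference. Therefore \eqref{eq:big} gives $\alpha_n\ge6000$ and
\[
\alpha_n+\Sigma\ge\frac{6000\,n}{13}\ge310n+900 .
\]
Consequently $\alpha_n\ge900+105s$.

So the integer missing from \eqref{eq:weights} at $p_n$ is non-negative. It is even by the last claim of Lemma \ref{lem:lunes}, because every edge has two ends. Put half of it on one of the nooses and apply Lemma \ref{lem:lunes}.
\end{proof}

\subsection{Step 3: The rotations}

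It remains to choose the arms and their rotations. It suffices to find two framed tuples as in Lemma \ref{lem:budget} that generate $G$ and have opposite signs. An arm may be conjugated as a whole by any rotation normalizing $G$. In particular, a product of order $3$ can be made equal to any prescribed element of order $3$.

We denote the products of three arms by $b_1,b_2,b_3$, the long arm being any one of them. The usual way to \emph{close} the tuple is the following. Choose $b_3$ and $g_n$ with distinct axes so that $c=(b_3g_n)^{-1}$ has order $3$, and arrange that $b_1b_2=c$. The noose at $p_n$ around the third arm is then good. Its other side encloses the first two arms, and Lemma \ref{lem:blocks}\refpart{b} supplies the other two nooses.

There are two simple ways to change the sign.
\begin{itemize}
\item[(F1)] If some $\alpha_i$ has denominator $2$, replace $\xi_i$ by $-\xi_i$. This keeps $g_i$ and negates its lift.
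\item[(F2)] If $b_1,b_2$ have order $3$, take either $b_1=b_2=c^{-1}$, or a factorization $c=b_1b_2$ with distinct axes inside a tetrahedral subgroup.
\end{itemize}
To check (F2), lift each rotation of order $3$ to its quaternion of order $6$, which has real part $1/2$. In the first case the product of the lifts has real part $-1/2$. The second case is represented by $\frac12(1+i+j+k)\cdot\frac12(1+i-j-k)$, with real part $1/2$.

\subsubsection*{The octahedral group}
Assign the class of transpositions to all points with denominator $2$, with one possible exception. If the number of even denominators is odd, assign the class of double transpositions to one such point $w$; take $w=p_n$ if $\alpha_n$ has denominator $2$. By Table \ref{tab:list}, the number of points with odd classes is now even and positive.

Any two of the classes of $3$-cycles, $4$-cycles and transpositions have representatives with distinct axes whose product has order $3$ if it is even, and order $4$ if it is odd. Hence any sequence of at least two points other than $w$ can be made an arm.

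There are at least $11$ points other than $p_n$ and $w$. Among any four of them there are three or four whose classes have an even product. We thus form two short arms with products $b_1,b_2$ of order $3$, and a long arm of at least three points. Each arm is started according to (S1) or (S3). If $w$ exists and $w\neq p_n$, append it to the first arm; the product still has order $3$.

The classes of $b_3$ and $g_n$ have the same parity, so the tuple can be closed. Both signs occur by (F2). The group $\langle b_3,g_n\rangle$ contains $A_4$, and some $g_i$ is odd. Hence the tuple generates $S_4$.

\subsubsection*{The tetrahedral group}
A point with denominator $3$ may be given either class of $3$-cycles. A $3$-cycle times a half-turn is a $3$-cycle, and so is the product of two conjugate $3$-cycles with distinct axes. Hence a sequence of points can be made an arm, with all $\gamma_j$ of order $3$ for $j\ge2$, provided that one of its first two points has denominator $3$. If a sequence contains both denominators, we start it with one point of each kind, so that (S1) holds. Let $m\ge1$ be the number of points other than $p_n$ with denominator $3$.

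If $m\ge3$, form two short arms of three points and a long arm of at least three points, each containing a point with denominator $3$. They can be ordered safely. Close the tuple and use (F2).

If $m=2$, form a short arm with the denominators $3,2$ and product $b_1$, and a long arm with product $b_2$. Choose $b_2,g_n$ with distinct axes and product of order $3$. Put $b_1=(b_2g_n)^{-1}$ and use (F1).

If $m=1$, then $g_n$ has order $3$. In place of a short arm take two half-turns with distinct axes. Their product $y$ is a half-turn, and we give the long arm the product $(yg_n)^{-1}$. Lemmas \ref{lem:blocks} and \ref{lem:arm} apply to this pair at $p_n$ as well. Indeed, the assumptions on the order of $\gamma$ only served to keep $\eta$ away from the axes in the block, and here $\eta$ lies on a three-fold axis. Use (F1).

In all three cases the tuple contains or generates two rotations with distinct axes, one of them of order $3$. So it generates $A_4$.

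\subsubsection*{The icosahedral group}
In the binary icosahedral group, let $B$ be the class of elements of order $6$. Let $A,A^*$ be the two classes of elements of order $10$. Their real parts are $1/2$ and $(1\pm\sqrt5)/4$, respectively. Each rotation of order $3$ or $5$ has exactly one lift in these classes. It differs from $\widetilde R(\xi,\alpha)$ by a sign that depends only on $\alpha$.

For classes $K,L,M$, write $KL\to M$ if some non-commuting elements of $K$ and $L$ have their product in $M$. This relation is symmetric in $K,L,M$, as the classes are closed under inversion. Quaternions with real parts $\cos a,\cos b$ and axes at an angle $\vartheta$ have a product with real part $\cos a\cos b-\sin a\sin b\cos\vartheta$. Distinct five-fold axes have $\cos\vartheta=\pm1/\sqrt5$. Distinct three-fold axes have $\cos\vartheta=\pm1/3$ or $\pm\sqrt5/3$. This gives
\begin{equation}\label{eq:rel}
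BB\to B,A,A^*;\quad AA\to A,B;\quad A^*A^*\to A^*,B;\quad AA^*\to -B .
\end{equation}
Add to this the subgroups of $A_5$ of the types $(2,2,3)$, $(2,2,5)$, $(2,3,3)$, $(2,3,5)$. We obtain two facts about any two non-trivial classes of $A_5$:
\begin{itemize}
\item they have representatives with distinct axes and product of order $3$;
\item if they are equal, or both have order at most $3$, the same holds with order $5$.
\end{itemize}
In particular, the tuple can be closed whatever the classes of $b_3$ and $g_n$ are.

Form two short arms of two points each, and a long arm of $n-5\ge2$ points. Call an arm \emph{delicate} if it has just two points, whose exponent differences are congruent modulo $1$ and have the same denominator as $\alpha_n$. A delicate arm can be given a product of order $5$, and it is then safe.

Any other arm can be given a product of order $3$ with no critical noose at $p_n$. If it has at least three points, we make it safe by (S1) or (S2). If it has two points, then either (S1) holds, or $\xi_n$ and $\xi_1$ lie on axes of different orders.

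If two delicate arms belong to different classes of order $5$, we exchange two points between them, and neither is delicate any more. Three cases remain. In each of them the group generated has elements of orders $3$ and $5$, so it is $A_5$.

\emph{Case 1: at most one arm is delicate.} Give two non-delicate arms products $b_1,b_2$ of order $3$. In the third arm, let the first two points have a product of order $5$ if that arm is delicate, or if no denominator equals $5$. Close the tuple and use (F2).

\emph{Case 2: two arms are delicate, with denominator $2$ or $3$.} Give them products $b_1,b_2$ of order $5$, make the third arm safe or free of critical nooses as above, and close the tuple. For denominator $2$, use (F1). For denominator $3$, the lifted product of each of the two arms can be put in $A$ or in $A^*$ at will. The choices $AA\to B$ and $AA^*\to-B$ give opposite signs.

\emph{Case 3: at least two arms are delicate, with denominator $5$ and a common class.} Since \eqref{eq:rel} is symmetric in $A,A^*$, we may call this class $A$. Choose $k\in A$ and $b\in B$ with $bk\in B$. Let $0=e_0\le e_1\le e_2\le e_3$ be integers with consecutive differences $0$ or $1$. Give the three arms the products represented by
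\[
b_j=k^{-e_{j-1}}\,b\,k^{e_j}\in B,\qquad\text{so that}\qquad b_1b_2b_3=b^3k^{e_3}=-k^{e_3}.
\]
For a delicate arm we use $AA\to B$. The rotation $g_n$ will have the axis of $k$. No $b_j$ fixes this axis pointwise, so the three nooses at $p_n$ are good.

None of them is critical. Otherwise, by \eqref{eq:crit}, the rotation given by $k^{\pm1}$ would be a conjugate $g$ of $g_1$ by a power of $\gamma$. Here $\gamma g$ has order $2$, and $\gamma g^{-1}$ is conjugate to $g_2$, of order $5$. But one of $b_jk$, $b_jk^{-1}$ lies in $B$.

If $g_n$ belongs to $A^*$, take $e_3=3$ with the lift $k^{-3}$ of $g_n$, or $e_3=2$ with the lift $k^3$. The total products are $-1$ and $-k^5=+1$.

If $g_n$ belongs to $A$, then $e_3=1$ with the lift $k^{-1}$ gives $-1$. To get $+1$, give all delicate arms products in $A$ instead, and keep a non-delicate arm as it is up to conjugation. Multiply two delicate arms by $AA\to B$, and close the tuple by $AA\to B$ or $BA\to B$.

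This completes the proof of Theorem \ref{th:main}. \qed

\section{The Belyi coverings}\label{sec:belyi}

Let $\theta\colon\PP^1\to\PP^1/G$ be the quotient map. Its branching orders are $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. For an equation of Theorem \ref{th:main}, the function $\varphi=\theta\circ F$ is rational; it is Klein's covering. As $F$ is locally injective away from the $p_i$, the map $\varphi$ is a Belyi map. Above a critical value of order $k$, its branching order is $k$ at an ordinary point and $k\alpha_i$ at a singular point $p_i$. The Hurwitz formula gives
\begin{equation}\label{eq:degree}
\deg\varphi=\frac{|G|}2\left(\sum_{i=1}^n\alpha_i-n+2\right).
\end{equation}

\begin{corollary}
Consider three partitions of $d$, attached to the numbers $2,3,5$, with $d+2$ parts in total. Suppose that exactly $n\ge7$ parts differ from the number attached to their partition, and that none of these $n$ parts is divisible by that number. If $d\ge180000\,n$, there is a Belyi covering $\PP^1\to\PP^1$ with this branching pattern.
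\end{corollary}

\begin{proof}
Divide each of the $n$ parts by its attached number to get $\alpha_1,\dots,\alpha_n$. Counting the parts gives $d=30\left(\sum\alpha_i-n+2\right)$, so \eqref{eq:big} holds. Klein's covering for the equation of Theorem \ref{th:main} has the $n$ prescribed parts, and it has degree $d$ by \eqref{eq:degree}.
\end{proof}

\section{Non-existence of equations and coverings}\label{sec:non}

In this section $G$ is icosahedral, and $A$ is the class of the $12$ quaternions in its binary group with real part $\cos(\pi/5)$. Suppose that all $\alpha_i\equiv1/5\pmod1$. Each lift $\widetilde R(\xi_i,\alpha_i)$ is $\pm k_i$ with $k_i\in A$. For one parity of $\sum\lfloor\alpha_i\rfloor$, Lemma \ref{lem:sign} requires
\begin{equation}\label{eq:minus}
k_1\cdots k_n=-1 .
\end{equation}
Each $k_i$ moves the points of the unit $3$-sphere by the distance $\pi/5$. So \eqref{eq:minus} is impossible for $n\le4$, and it forces cyclic monodromy for $n=5$. Thus the monodromy test excludes infinitely many tuples for each $n\le5$. For $n=6$ the test is passed, but we have the following result.

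\begin{theorem}\label{th:six}
Let $a>0$ and $a\equiv1/5\pmod1$. No equation \eqref{eq:fuchs} with the exponent differences $a,a,a,a,a,a+1$ has its projective monodromy contained in an icosahedral group.
\end{theorem}

\subsection{Principal lemmas}

\begin{lemma}\label{lem:forty}
For $n=6$, the solutions of \eqref{eq:minus} in $A$ form exactly $40$ classes under conjugation by $G$.
\end{lemma}

\begin{proof}
Put $\tau=(1+\sqrt5)/2$, so that $\tau^6+\tau^{-6}=18$. On $A$, the irreducible characters that are trivial on $-1$ take the values $1,\tau,-1/\tau,-1,0$; their degrees are $1,3,3,4,5$. The other characters take the values $\tau,-1/\tau,1,-1$, with the degrees $2,2,4,6$. By the Frobenius formula, the number of solutions is
\[
\frac{12^6}{120}\left(1+\frac{18}{3^4}+\frac1{4^4}-\frac{18}{2^4}-\frac1{4^4}-\frac1{6^4}\right)=2400 .
\]
No solution has a common axis, since six angles $\pm\pi/5$ cannot add up to an odd multiple of $\pi$. Hence each solution generates $G$, and the $60$ elements of $G$ act freely.
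\end{proof}

The next lemma is due to Clebsch; see \cite{El}. The corresponding coverings give algebraic solutions of a Garnier system \cite{Di}.

\begin{lemma}\label{lem:clebsch}
Let $f$ be a binary sextic with six distinct roots. There are at least $40$ distinct functions $\varphi=P^3/f$ such that $f=P^3-Q^2$ with binary forms $P,Q$ of degrees $2,3$. Each of them has degree $6$.
\end{lemma}

\begin{proof}
The Jacobian of the curve $y^2=-f$ has $80$ points of order $3$. Each is the class of $D-K$, where $K$ is the polar divisor of $x$ and $D$ is effective of degree $2$. The function with the divisor $3D-3K$ is a combination of $1,x,x^2,x^3,y$. It involves $y$, since otherwise $D$ would be invariant under the hyperelliptic involution and its class would have order at most $2$. So we may write it as $y-Q$. Its norm $Q^2+f$ is a cube $P^3$. As $Q$ determines $D$, we get $40$ values of $Q^2$. A common root of $P$ and $f$ would be a multiple root of $f$, so $\deg\varphi=6$.
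\end{proof}

Fix six points $p_1,\dots,p_6$. We consider Schwarz maps with monodromy in $G$ that are meromorphic away from these points, and have at $p_i$ the exponent difference $a+e_i$ with an integer $e_i\ge0$. Apparent singularities are allowed elsewhere. The \emph{excess} of such a map is $\sum e_i$ plus the total order of its other critical points. The following is a variant of Poincar\'e's uniqueness argument for projective structures.

\begin{lemma}\label{lem:unique}
Two such maps $F_1,F_2$ with the same monodromy coincide, unless their excesses add up to at least $8$.
\end{lemma}

\begin{proof}
Suppose $F_1\ne F_2$. The quadratic differential $dF_1\,dF_2/(F_1-F_2)^2$ is unchanged when one M\"obius transformation is applied to both maps. Hence it is single-valued. Away from the $p_i$, its order is at most the sum of the critical orders of $F_1$ and $F_2$.

At $p_i$ the two maps have the same limit, because $R(\xi,a)$ determines $\xi$. Move this limit to $0$. Then each map is $(x-p_i)^{a+e}$ times a unit, with its own $e$. So the order of the differential at $p_i$ is at most the sum of the two $e$'s minus $2$. The total degree is $-4$, so $-4$ is at most the sum of the excesses minus $12$.
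\end{proof}

\subsection{Six singular points}

\begin{proof}[Proof of Theorem \ref{th:six}]
Suppose that the equation exists, with the Schwarz map $F_0$. This map has excess $1$, and its monodromy satisfies \eqref{eq:minus}. Let $f$ be the sextic vanishing at the six singular points.

For a parameter $t$, let $E_t$ be the hypergeometric equation with the exponent differences $1/3,1/2,t$ at $0,1,\infty$. Pull it back along a function $\varphi$ of Lemma \ref{lem:clebsch}. The branching orders of $\varphi$ are multiples of $3$ above $0$ and multiples of $2$ above $1$. Its poles are the $p_i$, and they are simple. Hence the pulled-back equation has the exponent difference $t$ at each $p_i$, and its other singularities are apparent. By the Hurwitz formula, their total critical order is $10-4-3=3$.

First specialize $t=1/5$. The Schwarz map of $E_t$ is then $\theta^{-1}$, so the pulled-back Schwarz map $F$ determines $\varphi=\theta\circ F$. It has excess $3$, and its monodromy satisfies \eqref{eq:minus} by Lemma \ref{lem:sign}. Apply Lemma \ref{lem:unique} with $1/5$ in place of $a$. Since $3+3<8$, distinct functions $\varphi$ give non-conjugate monodromies. By Lemmas \ref{lem:forty} and \ref{lem:clebsch}, they give all $40$ classes. So one of them gives the monodromy of $F_0$.

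Now keep this $\varphi$ and specialize $t=a$. The equation $E_a$ is of Schwarz's type VI, and it has the same projective monodromy representation as $E_{1/5}$. Its pull-back therefore has a Schwarz map of excess $3$ with the monodromy of $F_0$. Since $3+1<8$, this map equals $F_0$ by Lemma \ref{lem:unique}. But $F_0$ has excess $1$, a contradiction.
\end{proof}

As in \cite{VF}, we write $[k]_m$ for $m$ parts equal to $k$.

\begin{corollary}
Let $z\ge6$ and $z\equiv1\pmod5$. There is no Belyi covering of degree $36z-90$ with the branching pattern
\[
[2]_{18z-45}\;=\;[3]_{12z-30}\;=\;[5]_{6z-19}+z+z+z+z+z+(z+5).
\]
\end{corollary}

\begin{proof}
Such a covering would pull back the hypergeometric equation with the exponent differences $1/2,1/3,1/5$ to an equation excluded by Theorem \ref{th:six}, with $a=z/5$.
\end{proof}

\begin{remark*}
These patterns satisfy the Hurwitz formula. By Lemma \ref{lem:forty}, the implied equations have admissible icosahedral monodromy tuples. The first pattern has degree $126$. Its non-existence says that no connected cubic map on the sphere consists of $17$ pentagons, $5$ hexagons and one $11$-gon.
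\end{remark*}

\end{document}
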